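\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vect}{Vect}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\jcal}{\mathcal{J}}
\newcommand{\xcal}{\mathcal{X}}
\newcommand{\ycal}{\mathcal{Y}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\dm}{\diamondsuit}
\newcommand{\congto}{\xrightarrow{\sim}}

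\title[Slices of the Window Skeleton]{Slices of the Window Skeleton:\\ A Short Proof for Flip and Flop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear $\C^*$-action on $\C^N$ has two GIT quotients, and their mirror Lagrangian skeletons are joined by the slices of a window skeleton. P.~Zhou proved that the category of wrapped sheaves on the slice is constant for a flop, and gains one exceptional object at a time for a flip. We give a short proof by computing each of these categories directly. The quadrant sheaves that define the skeleton co-represent stalks on the slice, and these stalks detect every sheaf.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Slices of Skeletons}
A family of Lagrangian skeletons $\La_t$ gives a family of sheaf categories, and there are two ways to compare its members. One can follow sheaves as $t$ moves, and study the obstructions to the existence and uniqueness of their extensions. Or one can compute each category separately, using generators whose morphisms do not depend on $t$.

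For the skeletons mirror to a toric flip or flop, Zhou \cite{Zhou} constructed an interpolating family and analyzed it in the first way. In this paper we take the second way. The only deformation argument left is one application of the microlocal Morse lemma, on a convex set.

\subsection{Setup and Results}
We keep the setting of \cite{Zhou}. Fix non-zero integers $a_1,\dots,a_N$ with greatest common divisor $1$, the weights of a $\C^*$-action on $\C^N$. Put
\[ [N]=\{1,\dots,N\},\qquad [N]_\pm=\{i:\pm a_i>0\},\qquad \eta_\pm=\sum_{i\in[N]_\pm}|a_i|. \]
We assume that both $[N]_\pm$ are non-empty, and that $\eta:=\eta_+-\eta_-\ge 0$. Let
\[ \mu:\R^N\to\R,\quad \mu(x)=\sum_i a_ix_i,\qquad \MM=\Z^N\cap\ker\mu,\qquad p:\R^N\to\ycal:=\R^N/\MM. \]

For $v\in\Z^N$, let $Q_v$ be the constant sheaf on the open quadrant $U_v=v+(0,\infty)^N$, extended by zero. For $k\in\Z$, set
\[ P_k=p_!Q_v,\qquad\text{for any $v\in\Z^N$ with } \mu(v)=k. \]
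A {\bf window} $W$ is a non-empty finite set of consecutive integers. We always write $-W=\{\alpha,\alpha+1,\dots,\beta\}$. Its {\bf window skeleton} is
\[ \wt\La_W=\bigcup_{v\in\Z^N,\ \alpha\le\mu(v)\le\beta}SS(Q_v)\subset T^*\R^N,\qquad \La_W=\wt\La_W/\MM\subset T^*\ycal. \]
Throughout, $B\subset\R$ denotes a point or a non-empty open interval, possibly unbounded. We put
\[ H_B=\mu^{-1}(B),\qquad \ycal_B=H_B/\MM,\qquad \La_B=\La_W|_{\ycal_B},\qquad \acal_W(B)=Sh^w(\ycal_B,\La_B). \]
When $B=\{t\}$ we write $t$ for $B$. Thus $\La_t$ is a skeleton over the torus $\ycal_t\simeq\T^{N-1}$.

The two GIT quotient stacks $\xcal_\pm$ are toric. The cones of their stacky fans are spanned by $\{dx_i|_{H_0}: i\in I\}$, for $I\not\supset[N]_\pm$. The mirror skeleton $\La_\pm$ of \cite{FLTZ,Ku} places the negative of this cone over the locus $\{x_i\in\Z \text{ for } i\in I\}$. In formulas, $\La_\pm=(\La_N^\pm|_{H_0})/\MM$, where
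\begin{align*}
\La_N&=\{(x,\xi)\in T^*\R^N:\ \xi\le 0,\ \text{ and } x_i\in\Z \text{ whenever }\xi_i\ne0\},\\
\La_N^\pm&=\{(x,\xi)\in\La_N:\ \xi_i=0\text{ for some } i\in[N]_\pm\}.
\end{align*}
The result we reprove is the following.

\begin{theo}[{\cite[Theorem 0.5]{Zhou}}]\label{thm:main}
Suppose $|W|=\eta_+$, and let $\jcal=\{\alpha,\alpha+1,\dots,\alpha+\eta-1\}$.

(a) For $\eta=0$, the categories $\acal_W(t)$, $t\in\R$, are all equivalent.

(b) For $\eta>0$, the equivalence class of $\acal_W(t)$ is constant on each component of $\R\setminus\jcal$, and:
\begin{enumerate}
\item $\acal_W(t)\simeq Sh^w(\T^{N-1},\La_+)$ for $t>\max\jcal$;
\item $\acal_W(t)\simeq Sh^w(\T^{N-1},\La_-)$ for $t<\min\jcal$;
\item for $t\in\jcal$ and $0<\epsilon<1$, there is a semi-orthogonal decomposition
\[ \acal_W(t+\epsilon)=\la\Vect,\acal_W(t-\epsilon)\ra. \]
\end{enumerate}
\end{theo}

We deduce it from a description of the slices near the window.

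\begin{theo}\label{thm:slice}
Suppose that $|W|\ge\eta_-$ and that $B$ meets $(\alpha-1,\beta+1)$. Let
\[ K(B)=\{k\in -W:\ (k-\eta_-,\,k+\eta_+)\cap B\neq\emptyset\}. \]
Then restriction of sheaves from $\ycal$ to $\ycal_B$ is an equivalence
\[ \la P_k: k\in K(B)\ra\congto\acal_W(B). \]
\end{theo}

For $B=\R$ this recovers the generation theorem \cite[Theorem 0.3]{Zhou}, with generation understood to allow direct summands. In Section \ref{ss:far} we add that the equivalences over each component of $\R\setminus\jcal$ are realized by restriction functors.

\subsection{Related works}

\subsubsection{Variation of Lagrangian Skeleton}
The proof in \cite{Zhou} introduces singular supports for a sheaf of categories. It bounds the singular support of hom sheaves by positive isotopies to control restriction, and classifies the local stalk probe sheaves at each lattice point to control co-restriction. It then passes from open subsets of $\ycal$ to fibers. Huang and Zhou \cite{HZ} extend this method to quasi-symmetric actions of higher rank tori. These steps, which occupy Sections 3, 6, 7 and part of Section 8 of \cite{Zhou}, are not needed here. Related families of skeletons appear in work of Donovan--Kuwagaki \cite{DK}, Shende \cite{Sh} and Barbieri--Hanlon--Hicks \cite{BHH}.

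Three ingredients are adapted from \cite{Zhou}, and we prove each of them in full. Lemma \ref{lm:periodic} is the slice version of Theorem 4.1 there, with the endpoints added. The induction on weights in Lemma \ref{lm:detect} is modeled on Section 5 there, which treats the total space. The exceptional objects in Section \ref{s:main} are those of Section 8 there. They are mirror to the Koszul complexes in the theory of window subcategories \cite{Segal,HL,BFK}. Our proofs use neither that theory nor the coherent-constructible correspondence.

\subsubsection{Stalk Probe Sheaves}
The decomposition of the torus by half-open cubes is due to Bondal \cite{Bondal}. Proving generation by co-representing stalks is the method of \cite{ZhouTP}, where it is attributed to a suggestion of Treumann. Favero and Huang \cite{FH1,FH2} describe the stalk probes of Bondal's stratification. Lemma \ref{lm:probe} is a microlocal counterpart, on an arbitrary slice, of their argument with straight entrance paths in \cite[Section 5]{FH1}. Our observation is that, for $\alpha-1<t<\beta+1$, those probes whose weights lie in the window already generate on the slice $\ycal_t$, and that periodicity takes care of all other $t$.

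\subsection{Sketch of the Proof}
Cut $\R^N$ into the half-open cubes $C_v=v+(0,1]^N$, and take $x\in C_v$. Over the quadrant $U_v$, every covector of $\La_N$ pairs non-positively with the radial vector field centered at $x$. By the Morse lemma, sections over $U_v$ agree with the stalk at $x$. The radial field is tangent to the slice through $x$, so the same holds on that slice. Hence $\Hom(P_k,P_l)$ is the same stalk before and after restriction, provided that a cube of weight $k$ meets the slice.

For generation, suppose a non-zero sheaf vanishes on all cubes with weight in $-W$. We look at an extremal cube on which it is non-zero. Near a suitable face of this cube, the sheaf is constant on a quadrant and zero elsewhere. This forces a covector in its singular support that the skeleton does not contain.

Finally, as $t$ passes $j\in\jcal$, the cubes of weight $j+\eta_-$ start to meet the slice. This adds one generator, and a Koszul complex turns it into an exceptional object.

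\subsection{Notation}\mbox{}

1. Inequalities between vectors are coordinatewise. For $J\subset[N]$, we let $J^c=[N]\setminus J$ and $e_J=\sum_{i\in J}e_i$, where $e_i$ is the standard basis. The letters $u,v,w$ denote points of $\Z^N$.

2. The cubes $C_v=v+(0,1]^N$ partition $\R^N$. We call $\mu(v)$ the {\bf weight} of $C_v$. Since the $a_i$ take both signs,
\begin{equation}\label{eq:cube}
\mu(C_v)=(\mu(v)-\eta_-,\ \mu(v)+\eta_+).
\end{equation}

3. If $S\subset Z$ is a submanifold and $\La\subset T^*Z$, then $\La|_S\subset T^*S$ consists of the restrictions to $TS$ of the covectors of $\La$ based on $S$. For a sheaf $G$ on $\ycal$, we write $G|_B$ for $G|_{\ycal_B}$.

4. Sheaves are complexes of sheaves of $\C$-vector spaces, and all functors are derived. For a collection of objects, $\la\cdots\ra$ is the smallest full subcategory that contains them and is closed under shifts, cones and direct summands. We say that they {\bf generate} it.

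5. $\Vect$ is the category of perfect complexes of vector spaces. In a semi-orthogonal decomposition $\la\mathcal C_1,\mathcal C_2\ra$, we have $\Hom(\mathcal C_2,\mathcal C_1)=0$.

\section{Examples}

\begin{example}
Take the weights $(3,-1)$ and $-W=\{0,1,2\}$, so that $\jcal=\{0,1\}$. The coordinate $x_2$ identifies $\ycal_t$ with $\R/3\Z$, and $P_k|_t$ is the push-forward of the constant sheaf on the open ray $(-\min(k,t),\infty)$. So $\La_t$ is the zero section together with negative half-fibers at the points $-\min(k,t)$, $k=0,1,2$. There is one such point for $t\le0$, two for $0<t\le1$, and three for $t>1$. For $-1<t<3$, the set $K(t)$ is correspondingly $\{0\}$, $\{0,1\}$ or $\{0,1,2\}$. Just after $t$ passes $j\in\jcal$, the new exceptional object is the constant sheaf on the short interval $(-t,-j]$.
\end{example}

\begin{example}
For the Atiyah flop, take the weights $(1,1,-1,-1)$ and $-W=\{0,1\}$. Then $K(t)=\{0,1\}$ for all $-1<t<2$. Each of these slices has the two generators $P_0|_t$ and $P_1|_t$, whose morphisms do not depend on $t$. The slice $t=0$ is $\La_-$, and the slice $t=1$ is a translate of $\La_+$.
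\end{example}

\section{Background}

Let $Z$ be a real analytic manifold and $\La\subset T^*Z$ a closed conical subanalytic Lagrangian. We write $Sh^\dm(Z,\La)$ for the dg category of sheaves with singular support in $\La$, with no finiteness condition on stalks. It is closed under shifts, cones, summands and arbitrary direct sums in the category of all sheaves. Its compact objects form the category $Sh^w(Z,\La)$ of {\bf wrapped sheaves}. See \cite{Nadler} and \cite[Section 4]{GPS}.

We use the following general results.

\begin{enumerate}
\item[(F1)] \cite[Section 5.3]{KS}. The singular support of the constant sheaf on the open set $\{y\in\R^n: y_i>0 \text{ for } i\in I\}$, extended by zero, is given by the conditions $y_i\ge0$, $\xi_i\le0$, $y_i\xi_i=0$ for $i\in I$, and $\xi_i=0$ for $i\notin I$.

\item[(F2)] \cite[Proposition 5.4.13]{KS}. If $F$ is bounded and $SS(F)$ contains no non-zero conormal to a submanifold $S$, then $SS(F|_S)\subset SS(F)|_S$.

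\item[(F3)] (Microlocal Morse lemma, \cite[Corollary 5.4.19]{KS}.) Let $\phi:Z\to[0,\infty)$ be smooth and proper, and let $c>0$. If $d\phi_y\notin SS(F)$ whenever $\phi(y)\ge c$, then $\Gamma(Z,F)\to\Gamma(\{\phi<c\},F)$ is an isomorphism. The deformation lemma on which this rests holds for unbounded complexes by \cite{RS}.

\item[(F4)] \cite[Theorem 2.1]{Neeman}. In a triangulated category with all direct sums, a set of compact objects whose right orthogonal is zero generates the subcategory of all compact objects.
\end{enumerate}

By (F1),
\begin{equation}\label{eq:SSQ}
SS(Q_v)=\{(x,\xi):\ x\ge v,\ \xi\le0,\ \text{ and } x_i=v_i\text{ whenever }\xi_i\ne0\}\subset\La_N .
\end{equation}
The covector $d\mu$ has entries of both signs, so (F2) gives $SS(Q_v|_{H_B})\subset SS(Q_v)|_{H_B}$. The sets $\La_N|_{H_B}$ and $\wt\La_W|_{H_B}$ are closed, since locally they are finite unions of closed polyhedra. As $p^{-1}P_k=\bigoplus_{\mu(v)=k}Q_v$, we get
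\begin{equation}\label{eq:SSP}
SS(p^{-1}(P_k|_B))\subset\La_N|_{H_B}\ \text{ for } k\in\Z,\qquad P_k|_B\in Sh^\dm(\ycal_B,\La_B)\ \text{ for } k\in -W.
\end{equation}

\section{The Window Skeleton: Periodic Region}

\begin{lemma}\label{lm:periodic}
Suppose $|W|\ge\max(\eta_+,\eta_-)$. Then $\wt\La_W|_{H_t}=\La_N^+|_{H_t}$ for $t\ge\beta$, and $\wt\La_W|_{H_t}=\La_N^-|_{H_t}$ for $t\le\alpha$.
\end{lemma}

\begin{proof}
Replacing $\mu$ by $-\mu$ and $W$ by $-W$ exchanges the two claims. So let $\mu(x)=t\ge\beta$.

Suppose $(x,\xi)\in\La_N^+$, with $\xi_i=0$ and $a_i>0$. Let $\lfloor x\rfloor$ be the coordinatewise integer part. Then $\mu(\lfloor x\rfloor)>t-\eta_+\ge\alpha-1$. Since $a_i\le|W|$, there is an integer $n\ge0$ such that $v=\lfloor x\rfloor-ne_i$ has $\mu(v)\in -W$. By \eqref{eq:SSQ}, $(x,\xi)\in SS(Q_v)$.

Conversely, suppose $(x,\xi)\in SS(Q_v)\setminus\La_N^+$ with $\mu(v)\in -W$. Then $x\ge v$, and $x_i=v_i$ for all $i\in[N]_+$. As $\mu(x)\ge\mu(v)$, this forces $x=v$. Let $c=\min_{i\in[N]_+}(-\xi_i/a_i)>0$. Then $(x,\xi+c\,d\mu)$ lies in $\La_N^+$, and has the same restriction to $H_t$ as $(x,\xi)$.
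\end{proof}

Translation by a lattice vector $u$ with $\mu(u)=1$ preserves $\La_N^\pm$ and takes $H_t$ to $H_{t+1}$. This gives the following.

\begin{corollary}\label{c:periodic}
Suppose $|W|=\eta_+$. Then $\acal_W(t)\simeq\acal_W(t+1)$ for $t\ge\beta$, and $\acal_W(t)\simeq\acal_W(t-1)$ for $t\le\alpha$. Moreover,
\[ \acal_W(\beta)\simeq Sh^w(\T^{N-1},\La_+),\qquad \acal_W(\alpha)\simeq Sh^w(\T^{N-1},\La_-). \]
\end{corollary}

\section{Fully-Faithfulness of the Restriction Functor}

The window plays no role in this section.

\begin{lemma}\label{lm:probe}
Let $F$ be a sheaf on $H_B$ with $SS(F)\subset\La_N|_{H_B}$. For every $x\in C_v\cap H_B$, the map
\[ \Gamma(U_v\cap H_B,F)\to F_x \]
is an isomorphism. In particular, $F$ is constant on $C_v\cap H_B$.
\end{lemma}

\begin{proof}
Let $U=U_v\cap H_B$ and $y\in U$. The vector $y-x$ is tangent to $H_B$. If $y_i\in\Z$, then $y_i\ge v_i+1\ge x_i$. By the definition of $\La_N$, it follows that
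\begin{equation}\label{eq:radial}
\xi(y-x)\le0\qquad\text{for all }(y,\xi)\in SS(F)\text{ with } y\in U.
\end{equation}

In its affine span, $U$ is cut out by finitely many affine inequalities $\ell_j>0$, one for each coordinate $y_i$ and at most two from the endpoints of $B$. Rescale them so that $\ell_j(x)=1$, and put
\[ \phi=\sum_j(\ell_j+\ell_j^{-1}-2):\ U\to[0,\infty). \]
This function is proper and vanishes only at $x$. For $y\ne x$,
\[ d\phi_y(y-x)=\sum_j\bigl(1-\ell_j(y)^{-2}\bigr)\bigl(\ell_j(y)-1\bigr)>0, \]
so $d\phi_y\notin SS(F)$ by \eqref{eq:radial}. By (F3), $\Gamma(U,F)\congto\Gamma(\{\phi<c\},F)$ for all $c>0$. These sets form a neighborhood basis of $x$, which proves the first claim. Consequently, the natural map from the constant sheaf with value $\Gamma(U,F)$ to $F|_U$ is an isomorphism over $C_v\cap H_B$.
\end{proof}

\begin{corollary}\label{c:FF}
Suppose $B$ meets $(k-\eta_-,k+\eta_+)$. Choose a cube $C_v$ of weight $k$ and, by \eqref{eq:cube}, a point $x\in C_v\cap H_B$.
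\begin{enumerate}
\item For every sheaf $G$ on $\ycal_B$ with $SS(p^{-1}G)\subset\La_N|_{H_B}$, there is a natural isomorphism $\Hom(P_k|_B,G)\congto G_{p(x)}$.
\item For every $l\in\Z$, restriction $\Hom(P_k,P_l)\to\Hom(P_k|_B,P_l|_B)$ is an isomorphism.
\end{enumerate}
\end{corollary}

\begin{proof}
By base change, $P_k|_B=p_!\C_{U_v\cap H_B}$. Since $p$ is a covering map, adjunction gives $\Hom(P_k|_B,G)=\Gamma(U_v\cap H_B,p^{-1}G)$. So (1) follows from Lemma \ref{lm:probe}. The map in (2) is the first arrow in
\[ \Gamma(U_v,p^{-1}P_l)\to\Gamma(U_v\cap H_B,p^{-1}P_l)\to(p^{-1}P_l)_x . \]
By \eqref{eq:SSP}, Lemma \ref{lm:probe} applies on $H_B$ to the second arrow, and on $\R^N$ to the composition. Both are isomorphisms, hence so is the first arrow.
\end{proof}

\section{Proof of Theorem \ref{thm:slice}}

In this section $|W|\ge\eta_-$, and $B$ meets $(\alpha-1,\beta+1)$.

\begin{lemma}\label{lm:detect}
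Let $F$ be a sheaf on $H_B$ with $SS(F)\subset\wt\La_W|_{H_B}$. If $F$ vanishes on $C_v\cap H_B$ whenever $\mu(v)\in -W$, then $F=0$.
\end{lemma}

\begin{proof}
Suppose $F\neq0$. Call a cube \emph{occupied} if it contains a point of $H_B$ where the stalk of $F$ is non-zero. We choose an occupied cube $C_v$ and a set $I$ as follows.
\begin{itemize}
\item[$(-)$] If some occupied cube has weight $<\alpha$, take $C_v$ of largest weight among these, and let $I=[N]_-$.
\item[$(+)$] Otherwise, every occupied cube has weight $>\beta$. Take $C_v$ of smallest weight, and let $I=[N]_+$.
\end{itemize}

\emph{Step 1: the cubes $C_{v-e_J}$, for $\emptyset\ne J\subset I$, are not occupied.} In case $(-)$, this holds because $\mu(v)<\mu(v-e_J)\le\alpha-1+\eta_-\le\beta$. In case $(+)$, it holds because $\mu(v-e_J)<\mu(v)$.

\emph{Step 2: $H_B$ contains a point $x=v+s\,e_{I^c}$ with $0<s<1$.} In case $(-)$, we need $B$ to meet $(\mu(v),\mu(v)+\eta_+)$. It contains a point greater than $\alpha-1\ge\mu(v)$ by hypothesis, and a point less than $\mu(v)+\eta_+$ by \eqref{eq:cube}. Since $B$ is connected, this is enough. In case $(+)$, $B$ likewise contains a point less than $\beta+1\le\mu(v)$ and a point greater than $\mu(v)-\eta_-$, so it meets $(\mu(v)-\eta_-,\mu(v))$.

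\emph{Step 3: the singular support at $x$.} A small neighborhood $O$ of $x$ in $H_B$ meets only the cubes $C_{v-e_J}$ with $J\subset I$, and
\[ O\cap C_v=\{y\in O: y_i>v_i\text{ for } i\in I\}. \]
By Step 1 and Lemma \ref{lm:probe}, $F|_O\simeq V\otimes\C_{O\cap C_v}$ for a non-zero complex of vector spaces $V$. So a shift of $\C_{O\cap C_v}$ is a summand of $F|_O$. Since $I\ne[N]$ and no $a_j$ is zero, the covectors $dy_i|_{H_B}$, $i\in I$, are linearly independent. By (F1), $SS(F)$ contains the covector $-\sum_{i\in I}dy_i|_{H_B}$ at $x$.

This covector must be the restriction of some $(x,\xi)\in SS(Q_w)$ with $\mu(w)\in -W$. For $j\notin I$, the coordinate $x_j=v_j+s$ is not an integer, so \eqref{eq:SSQ} gives $\xi_j=0$ and $w_j\le v_j$. For $i\in I$, linear independence then gives $\xi_i=-1$, so $w_i=v_i$. Therefore
\[ \mu(w)=\mu(v)-\sum_{j\notin I}a_j(v_j-w_j). \]
Thus $\mu(w)\le\mu(v)<\alpha$ in case $(-)$, and $\mu(w)\ge\mu(v)>\beta$ in case $(+)$. Both contradict $\mu(w)\in -W$.
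\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slice}]
For $k\in K(B)$, the sheaf $P_k|_B$ lies in $Sh^\dm(\ycal_B,\La_B)$ by \eqref{eq:SSP}. It co-represents a stalk by Corollary \ref{c:FF}(1). Stalks commute with direct sums, so it is compact.

Suppose $G\in Sh^\dm(\ycal_B,\La_B)$ is right orthogonal to all these objects. By the same corollary, $p^{-1}G$ vanishes on every cube with weight in $K(B)$. The other cubes with weight in $-W$ miss $H_B$. So $G=0$ by Lemma \ref{lm:detect}, and (F4) gives $\acal_W(B)=\la P_k|_B:k\in K(B)\ra$.

By Corollary \ref{c:FF}(2), restriction is fully-faithful on the generators of $\la P_k:k\in K(B)\ra$, hence on the whole category. This category is idempotent complete, so its essential image is closed under summands as well as shifts and cones. The image is therefore $\acal_W(B)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

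From now on $|W|=\eta_+$, so that $\beta=\alpha+\eta_+-1$. Let $\dcal_m=\la P_\alpha,\dots,P_m\ra$, a category of sheaves on $\ycal$.

For $I=[N]_\pm$ and $\mu(u)=k$, define
\[ Z_u^\pm=\{y\in U_u:\ y_i\le u_i+1\text{ for } i\in I\},\qquad E_k^\pm=p_!\C_{Z_u^\pm}. \]
Take the exterior tensor product of the resolutions $\C_{(u_i+1,\infty)}\to\C_{(u_i,\infty)}$ of $\C_{(u_i,u_i+1]}$, for $i\in I$, with the sheaves $\C_{(u_j,\infty)}$, for $j\notin I$. Applying the exact functor $p_!$, we get the Koszul resolution
\begin{equation}\label{eq:koszul}
0\to P_{k\pm\eta_\pm}\to\cdots\to\bigoplus_{J\subset I,\ |J|=r}P_{k+\mu(e_J)}\to\cdots\to P_k\to E_k^\pm\to0 .
\end{equation}

\begin{proposition}\label{p:SOD}
For $m\ge\alpha+\eta_-$, there is a semi-orthogonal decomposition $\dcal_m=\la\Vect,\dcal_{m-1}\ra$, in which $\Vect$ is generated by $E_m^-$.
\end{proposition}

\begin{proof}
Write $E=E_m^-$, and let $\mu(u)=m$. By \eqref{eq:koszul}, the cone of $P_m\to E$ lies in $\dcal_{m-1}$. So $E$ and $\dcal_{m-1}$ generate $\dcal_m$.

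The set $Z_u^-$ is the union of the cubes $C_w$ with $w\in u+\sum_{j\in[N]_+}\Z_{\ge0}\,e_j$. One of them has weight $m$, and all others have larger weight. By Corollary \ref{c:FF}(1) with $B=\R$, the complex $\Hom(P_k,E)$ is a stalk of $E$, with one copy of $\C$ for each cube of weight $k$ in $Z_u^-$. Hence
\[ \Hom(\dcal_{m-1},E)=0,\qquad \Hom(E,E)\simeq\Hom(P_m,E)\simeq\C . \]
Thus $\la E\ra\simeq\Vect$ is semi-orthogonal to $\dcal_{m-1}$. The triangulated hull of two semi-orthogonal idempotent complete subcategories is idempotent complete, so here it is all of $\dcal_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $t\in\R$, put
\[ m(t)=\alpha+\eta_--1+\#\{j\in\jcal: j<t\}, \]
where $\jcal=\emptyset$ if $\eta=0$. We claim that
\begin{equation}\label{eq:all}
\acal_W(t)\simeq\dcal_{m(t)}\qquad\text{for all } t\in\R .
\end{equation}
Suppose first that $\alpha-1<t<\beta+1$. Every $k\in -W$ satisfies $t<k+\eta_+$. So $K(t)=\{k\in -W: k-\eta_-<t\}=\{\alpha,\dots,m(t)\}$, and \eqref{eq:all} is Theorem \ref{thm:slice}. This range contains $(\alpha-1,\alpha]$ and $[\beta,\beta+1)$. Since $m$ is constant on $(-\infty,\alpha]$ and on $[\beta,\infty)$, Corollary \ref{c:periodic} extends \eqref{eq:all} to all $t$.

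The function $m$ is constant on each component of $\R\setminus\jcal$. This gives (a) and the first assertion of (b). We have $m(t)=m(\beta)$ for $t>\max\jcal$, and $m(t)=m(\alpha)$ for $t<\min\jcal$. So (1) and (2) follow from Corollary \ref{c:periodic}. For $t\in\jcal$ and $0<\epsilon<1$, we have $m(t+\epsilon)=t+\eta_-=m(t-\epsilon)+1$, and (3) is Proposition \ref{p:SOD}.
\end{proof}

\subsection{Restriction to distant slices}\label{ss:far}
Far from the window, we obtained \eqref{eq:all} by translation. We close by showing that restriction works there too. This is not needed for Theorem \ref{thm:main}, but it makes the identifications canonical.

\begin{proposition}
For every $t\in\R$, restriction $\dcal_{m(t)}\to\acal_W(t)$ is an equivalence. If $B$ is a component of $\R\setminus\jcal$ and $t\in B$, then restriction $\acal_W(B)\to\acal_W(t)$ is an equivalence.
\end{proposition}

\begin{proof}
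Such a component $B$ meets $(\alpha-1,\beta+1)$, and $K(B)=\{\alpha,\dots,m(t)\}$. So, by Theorem \ref{thm:slice}, the second claim follows from the first, and the first is known for $\alpha\le t\le\beta$.

By Corollary \ref{c:FF}(1), $\Hom(P_k,P_l)$ is the weight $k-l$ part of $\C[z_1,\dots,z_N]$, where $z_i$ has weight $a_i$ and $z^{v-w}$ is induced by the inclusion $Q_v\to Q_w$. So $\Hom(-,P_l)$ takes the resolution \eqref{eq:koszul} to a graded piece of the Koszul complex of $(z_i)_{i\in I}$. Its cohomology is the weight $k\pm\eta_\pm-l$ part of $\C[z_j:j\notin I]$. Hence
\begin{equation}\label{eq:van}
\Hom(E_k^+,P_l)=0\ \text{ for } l<k+\eta_+,\qquad \Hom(E_k^-,P_l)=0\ \text{ for } l>k-\eta_- .
\end{equation}

Let $t>\beta$ and $n=\lfloor t\rfloor$. For $\alpha\le k\le n-\eta_+$ we have $E_k^+|_t=0$, because $\mu<k+\eta_+\le t$ on $Z_u^+$. By \eqref{eq:koszul} and ascending induction, $\la P_\alpha|_t,\dots,P_\beta|_t\ra$ contains $P_k|_t$ for all $\alpha\le k\le n$. The translate of $-W$ with right endpoint $n$ gives the same skeleton $\La_t$, by Lemma \ref{lm:periodic}. Theorem \ref{thm:slice} for that translate now shows that $P_\alpha|_t,\dots,P_\beta|_t$ generate $\acal_W(t)$.

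Next fix $l\in -W$. Restriction is an isomorphism on $\Hom(P_k,P_l)$ for $n-\eta_+<k\le n$, by Corollary \ref{c:FF}(2). It is also an isomorphism on $\Hom(E_k^+,P_l)$ for $\alpha\le k\le n-\eta_+$, since the source vanishes by \eqref{eq:van} and $E_k^+|_t=0$. By \eqref{eq:koszul} and descending induction, it is an isomorphism on $\Hom(P_k,P_l)$ for all $\alpha\le k\le n$. So $\dcal_\beta\to\acal_W(t)$ is an equivalence.

For $t<\alpha$, the argument is the mirror image. Take $n=\lceil t\rceil$ and the translate of $-W$ with left endpoint $n$, which gives the generators $P_n|_t,\dots,P_{n+\eta_--1}|_t$. Then use $E_k^-$ for $n+\eta_-\le k<\alpha+\eta_-$. These sheaves vanish on $\ycal_t$, and by \eqref{eq:van} they have no morphisms to $P_l$ for $l\ge\alpha$.
\end{proof}

\end{document}
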